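\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[left=2.1cm,right=2.1cm,top=2.71cm,bottom=2.71cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Dd}{\Delta_{\mathrm d}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{\mathbf 1}
\newcommand{\hb}{\mathrm h}

\title[Extremal functions for the discrete Sobolev inequality]
{Uniqueness and stability of extremal functions for the critical Sobolev inequality on the lattice graph \(\mathbb Z^N\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

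\begin{document}
\begin{abstract}
We classify the extremal functions of the sharp Sobolev inequality
\[
 \sum_{j=1}^N\sum_{z\in\Z^N}|u(z)-u(z-e_j)|^2\geq\overline S_{N,q}\|u\|_{\ell^q(\Z^N)}^2,
 \qquad q\geq2^*=\frac{2N}{N-2},
\]
in all but finitely many dimensions. If \(N=3,4,5\) or \(N\) is sufficiently large, then for the critical exponent \(q=2^*\), and for every larger exponent, the extremal function is unique up to translations and constant multiples. It is nondegenerate and has the full symmetry of the lattice about a vertex. In the other dimensions we obtain the same result for \(q\geq4\). We deduce a stability estimate of Bianchi--Egnell type and describe the minimizing sequences of the lattice Hardy--Sobolev--Maz'ya inequalities whose best constant is \(\overline S_{N,2^*}\). In high dimensions no vertex carries a fixed fraction of the mass of the critical extremal function, and the proof rests on an entropy inequality that reduces the problem to a logarithmic Sobolev inequality on \(\Z\).
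\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the cases of equality in the Sobolev inequality on \(\Z^N\):
\begin{equation}\label{eq:sob}
 Q(u):=\sum_{z\in\Z^N}|Du(z)|^2\geq\overline S_{N,q}\|u\|_q^2,
 \qquad u\in D^{1,2}(\Z^N).
\end{equation}
Here \(N\geq3\), \(q\geq2^*=2N/(N-2)\), \(D_ju(z)=u(z)-u(z-e_j)\), and \(\overline S_{N,q}\) is the best constant. For the critical exponent we write \(\overline S_N=\overline S_{N,2^*}\). A positive extremal function with \(\|u\|_q=1\) solves the Lane--Emden equation
\begin{equation}\label{eq:LE}
 \Dd u(z):=\sum_{j=1}^N\bigl(2u(z)-u(z+e_j)-u(z-e_j)\bigr)=\overline S_{N,q}\,u(z)^{q-1}.
\end{equation}

Inequality \eqref{eq:sob} also governs the Hardy--Sobolev--Maz'ya inequality of Ji and Sheng \cite{JS}:
\begin{equation}\label{eq:HSM}
 \mathcal Q_{m,n}(u):=Q(u)-C_H(n,m)\sum_{z\notin\Sigma}\frac{u(z)^2}{d_\Sigma(z)^2}
 \geq\overline\kappa_{m,n}\|u\|_{2^*}^2,\qquad u\in C_c(\Z^N\setminus\Sigma).
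\end{equation}
In \eqref{eq:HSM}, \(N=n+m\), \(d_\Sigma\) is the distance to \(\Sigma=\Z^n\times\{0\}\), and \(C_H(n,m)\) is the best Hardy constant. They show that \(\overline\kappa_{m,n}=\overline S_N\), without attainment, when \(m=2\) or \((m,n)=(1,2)\). In the other cases they prove \(\overline\kappa_{m,n}<\overline S_N\) by testing with an extremal function of \eqref{eq:sob}. This leads to the question of what these extremal functions are.

\subsection{Literature review}

On \(\mathbb R^N\) the theory is complete. Aubin \cite{Aubin} and Talenti \cite{Talenti} found the best constant
\[
 S_N=\pi N(N-2)\bigl(\Gamma(N/2)/\Gamma(N)\bigr)^{2/N}.
\]
The extremal functions form one orbit of the symmetry group, and Bianchi and Egnell \cite{BE} proved that the deficit controls the squared distance to this orbit. The classification uses rotations, dilations or conformal maps.

On \(\Z^N\) the known results concern existence. Hua and Li \cite{HL} proved that \(\overline S_{N,q}\) is attained for \(q>2^*\). He and Ji \cite{HJ} proved \(\overline S_N<S_N\) and attainment for \(q=2^*\). The rearrangement of Hajaiej, Han and Hua \cite{HHH} produces Schwarz symmetric extremal functions. Such a function need not be even, so this does not decide whether an extremal function is centred at a vertex or between vertices, and it does not give uniqueness. The Euclidean picture cannot be taken for granted: Garay and Novoa \cite{GN} recently showed that the subcritical Liouville theorem fails on \(\Z^N\).

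For discrete Schr\"odinger equations, locally unique solutions can be continued from the limit of zero coupling \cite{MA}, and ground states are studied in \cite{Weinstein,SRK}. Equation \eqref{eq:LE} has no coupling parameter. We have found no classification of the extremal functions of \eqref{eq:sob} in the literature, in any dimension.

\subsection{Main results}

A function on \(\Z^N\) is called \emph{symmetric} if it is invariant under all permutations and sign changes of the coordinates.

\begin{theorem}\label{thm:main}
There is an integer \(N_0\) with the following property. Let \(N\geq3\) and \(q\geq2^*\), and assume that
\[
 \textup{(i)}\ N\geq N_0,\qquad\text{or}\qquad\textup{(ii)}\ N\in\{3,4,5\},\qquad\text{or}\qquad\textup{(iii)}\ q\geq4.
\]
Then there is a positive symmetric function \(U\), with \(\|U\|_q=1\), such that equality holds in \eqref{eq:sob} exactly on
\[
 \mathcal M=\{\lambda U(\cdot-z):\lambda\in\mathbb R,\ z\in\Z^N\}.
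\]
Moreover, \(U\) is nondegenerate: the equation \(\Dd\varphi=(q-1)\overline S_{N,q}U^{q-2}\varphi\) has no nonzero solution in \(D^{1,2}(\Z^N)\).
\end{theorem}

The second result is the quantitative form of this classification.

\begin{theorem}\label{thm:stab}
Under the assumptions of Theorem~\ref{thm:main}, there is \(c=c(N,q)>0\) such that
\[
 Q(u)-\overline S_{N,q}\|u\|_q^2\geq c\inf_{v\in\mathcal M}Q(u-v),\qquad u\in D^{1,2}(\Z^N).
\]
\end{theorem}

The third result describes the critical problem in high dimensions. Set
\[
 \sigma=\inf\Bigl\{\sum_{k\in\Z}(s_{k+1}-s_k)^2\cdot\exp\Bigl(-2\sum_{k\in\Z}s_k^2\log s_k^2\Bigr):\sum_{k\in\Z}s_k^2=1\Bigr\}.
\]

\begin{theorem}\label{thm:high}
We have \(1.82\leq\sigma<1.93\), the infimum is attained by a unique positive even sequence \(s\), and
\[
 N\sigma e^{-8/N}\leq\overline S_N\leq N\sigma,\qquad N\geq4.
\]
If \(q=2^*\) and \(N\to\infty\), then \(\|U\|_\infty\to0\), and the one-dimensional marginals of the probability measure \(U^{2^*}\) converge to \(s^2\).
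\end{theorem}

Finally, we identify how compactness is lost in the two cases of \eqref{eq:HSM} mentioned above.

\begin{corollary}\label{cor:HSM}
Let \(m=2\) or \((m,n)=(1,2)\), and let \(3\leq N\leq5\) or \(N\geq N_0\). If \(u_j\in C_c(\Z^N\setminus\Sigma)\), \(\|u_j\|_{2^*}=1\) and \(\mathcal Q_{m,n}(u_j)\to\overline\kappa_{m,n}\), then there are \(z_j\in\Z^N\) with
\[
 d_\Sigma(z_j)\to\infty,\qquad\bigl\||u_j|-U(\cdot-z_j)\bigr\|_{2^*}\to0.
\]
\end{corollary}

\begin{remark}
We do not settle the range \(6\leq N<N_0\), \(2^*\leq q<4\), and we do not compute \(N_0\). Theorem~\ref{thm:main} concerns extremal functions and makes no claim about other positive solutions of \eqref{eq:LE}.
\end{remark}

\subsection{Difficulties and ideas of the proof}

There is no explicit solution and no reduction to an ordinary differential equation. We start from the observation that the difference of two extremal functions is a sign-changing solution of a linear equation. By \eqref{eq:sob}, each of its nodal sets must carry a definite amount of mass. This use of nodal sets goes back to Lin \cite{Lin}, and its version for reflections is the maximum principle on small sets \cite{BN}. We then distinguish two regimes.

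\begin{enumerate}[label=(\Alph*),leftmargin=2.4em]
\item In low dimensions, or for \(q\) away from \(2\), we show that one vertex carries most of the mass. A comparison with \(S_N\) excludes spread out functions, and two inequalities for the Green function exclude the intermediate ones. One nodal set misses the dominant vertex, which gives a contradiction.
\item For \(q=2^*\) and large \(N\), Theorem~\ref{thm:high} shows that there is no dominant vertex, so (A) cannot work. We regard \(|f|^q\) as a probability measure and bound \(Q(f)\) from below by a sum of one-dimensional deficits and relative entropies. This first gives symmetry. We then show that a symmetric function orthogonal to a certain product function has Sobolev quotient at least \(e^{(2.1-o(1))\alpha}\overline S_{N,q}\), where \(\alpha=1-2/q\). Nonuniqueness or degeneracy would produce such a function with quotient at most \((q-1)\overline S_{N,q}=e^{(2+o(1))\alpha}\overline S_{N,q}\).
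\end{enumerate}

The slicing in (B) is an entropy version of the Loomis--Whitney argument \cite{LW}, and the sum of relative entropies is the dual total correlation of Han \cite{Han}. The constant \(\sigma\) is a lattice analogue of the constant in Stam's inequality \cite{Stam}. In Euclidean space, the logarithmic Sobolev inequality is known to be a high-dimensional limit of the Sobolev inequality \cite{BP}. See \cite{SY} for other sharp inequalities of these types on lattices.

Section~\ref{sec:pre} contains the preliminaries and Section~\ref{sec:vertex} treats regime (A). Section~\ref{sec:one} studies the problem on \(\Z\), and Section~\ref{sec:high} treats regime (B). Theorem~\ref{thm:stab} and Corollary~\ref{cor:HSM} are proved in Section~\ref{sec:stab}. Appendix~\ref{sec:app} gives the numerical bounds for \(N=3,4,5\).

We use the following conventions:
\begin{itemize}[leftmargin=1.6em]
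\item \(S=\overline S_{N,q}\), \(\alpha=1-2/q\geq2/N\), and \(q'=q/(q-1)\).
\item \(\langle\cdot,\cdot\rangle\) is the \(\ell^2\) pairing, and \(C\) denotes absolute constants.
\item \(\hb(x)=-x\log x-(1-x)\log(1-x)\), and \(\KL(\nu|\nu')=\sum_k\nu_k\log(\nu_k/\nu'_k)\).
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{The Green function and ground states}

The space \(D^{1,2}=D^{1,2}(\Z^N)\) is the completion of the finitely supported functions under \(Q^{1/2}\). It equals \(\{u\in\ell^{2^*}:Q(u)<\infty\}\), see \cite[Lemma~2.1]{JS2}. We write \(Q(u,v)\) for its scalar product.

Let \(G\) be the Green function of \(\Dd\). Then \(Q(G(\cdot-z),u)=u(z)\). For \(f\in\ell^{q'}\), the function \(G*f\) represents \(\langle f,\cdot\rangle\) in \(D^{1,2}\), and
\begin{equation}\label{eq:dual}
 \|G*f\|_q\leq S^{-1}\|f\|_{q'}.
\end{equation}
Set \(g=G/G(0)\). Then \(g(z)\) is the probability that the simple random walk from \(z\) visits \(0\). The return probability \(p_N=g(e_1)\) decreases to \(0\) as \(N\to\infty\), and \(g\leq p_N\) away from \(0\). Moreover \(G(0)^{-1}=2N(1-p_N)\). Testing \eqref{eq:sob} with \(g\), and using \(Q(\min\{g,\tau\})\leq Q(g,\min\{g,\tau\})\), we get
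\begin{equation}\label{eq:green}
 S\leq G(0)^{-1}\leq2N,\qquad Q(\min\{g,\tau\})\leq\tau/G(0)\quad(0<\tau\leq1).
\end{equation}

If \(u\ne0\) is extremal, then so is \(|u|\). By \eqref{eq:LE} we have \(|u|>0\), and \(Q(|u|)=Q(u)\) shows that \(u\) has one sign. A \emph{ground state} is a positive extremal function with \(\|u\|_q=1\). To it we attach the probability measure \(\mu_u=u^q\) and the potential \(V=Su^{q-2}\). Equation \eqref{eq:LE} gives
\[
 \Dd u=Vu,\qquad u=S\,G*u^{q-1},\qquad V\leq2N.
\]
The second variation gives
\begin{equation}\label{eq:second}
 Q(\varphi)\geq(q-1)\sum V\varphi^2\qquad\text{if }\varphi\in D^{1,2}\text{ and }\langle u^{q-1},\varphi\rangle=0.
\end{equation}

\subsection{Comparison with the Euclidean inequality}

\begin{lemma}\label{lem:comp}
Let \(3\leq k\leq N\) and \(q\geq2k/(k-2)\). For \(0\ne u\in D^{1,2}\),
\begin{equation}\label{eq:comp}
 \|u\|_q^2\leq\frac kN\Bigl(\frac1{S_k}+\frac16\Bigl(\frac{\|u\|_\infty}{\|u\|_q}\Bigr)^{q-2}\Bigr)Q(u).
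\end{equation}
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:compdual}
 \langle f,G*f\rangle\leq\frac kN\Bigl(S_k^{-1}\|f\|_{q'}^2+\frac16\|f\|_2^2\Bigr),\qquad f\in\ell^{q'}.
\end{equation}
We may assume that \(f\) has finite support. Let first \(k=N\), and set
\[
 \omega_i=2-2\cos\xi_i,\qquad\omega=\sum_i\omega_i,\qquad Y=\prod_i\omega_i/\xi_i^2.
\]
Extend \(f\) to \(\mathbb R^N\) as a constant on each unit cube centred at a vertex. The dual Euclidean Sobolev inequality and \(q'\leq(2^*)'\) give
\[
 (2\pi)^{-N}\int_{\mathbb R^N}|\widehat f(\xi)|^2\,\frac{Y(\xi)}{|\xi|^2}\,d\xi\leq S_N^{-1}\|f\|_{q'}^2,
\]
where \(\widehat f\) is the periodic Fourier transform. Each factor of \(Y\) is at most \(1\), so \(|\xi|^2Y\leq\omega\) and \(Y/|\xi|^2\geq Y^2/\omega\). The Poisson formula for the cubic spline gives
\[
 \sum_{l\in\Z^N}Y(\xi+2\pi l)^2=\prod_i(1-\omega_i/6)\geq1-\omega/6.
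\]
Since \(G\) has the symbol \(1/\omega\), this proves \eqref{eq:compdual} for \(k=N\).

For \(k<N\), Jensen's inequality bounds \(1/\omega\) by \(k/N\) times the average of \(1/\sum_{i\in B}\omega_i\) over the sets \(B\) of \(k\) indices. We apply the first case on each \(k\)-dimensional slice and sum, using \(q'\leq2\).

Finally, let \(\|u\|_q=1\) and \(f=|u|^{q-2}u\). Then \(1=\langle f,u\rangle^2\leq Q(u)\langle f,G*f\rangle\), \(\|f\|_{q'}=1\) and \(\|f\|_2^2\leq\|u\|_\infty^{q-2}\).
\end{proof}

Since \(\Gamma(N)/\Gamma(N/2)\leq N^{N/2}\), we have
\begin{equation}\label{eq:SN}
 S_N\geq\pi(N-2)>2N\qquad(N\geq6).
\end{equation}
Together with the table in Appendix~\ref{sec:app}, this gives \(S\leq G(0)^{-1}<S_N\) for all \(N\geq3\). We thus recover the existence results of \cite{HL,HJ} in the form that we need.

\begin{lemma}\label{lem:compact}
If \(\|u_j\|_q=1\) and \(Q(u_j)\to S\), then, after translations and changes of sign, a subsequence converges in \(D^{1,2}\) to a ground state.
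\end{lemma}

\begin{proof}
By \eqref{eq:comp} with \(k=N\), \(\liminf\|u_j\|_\infty>0\). After translations, a subsequence converges weakly and pointwise to some \(u\ne0\). Let \(\theta=\|u\|_q^q\). The Brezis--Lieb lemma gives
\[
 S=Q(u)+\lim Q(u_j-u)\geq S\bigl(\theta^{2/q}+(1-\theta)^{2/q}\bigr).
\]
Hence \(\theta=1\) and \(Q(u_j-u)\to0\).
\end{proof}

\subsection{Differences of ground states}

For two ground states \(u,v\), possibly equal, set
\[
 W=(q-1)S\int_0^1\bigl((1-\tau)u+\tau v\bigr)^{q-2}\,d\tau.
\]
Then \(\Dd(v-u)=W(v-u)\), and \(W=(q-1)V\) if \(v=u\). By Minkowski's inequality, for every \(\Omega\subset\Z^N\),
\begin{equation}\label{eq:W}
 \|W\one_\Omega\|_{1/\alpha}\leq(q-1)S\max\{\mu_u(\Omega),\mu_v(\Omega)\}^\alpha.
\end{equation}

We call \(0\ne\varphi\in D^{1,2}\) a \emph{null function} of \((u,v)\) if either \(\varphi=v-u\), or \(v=u\) and \(\Dd\varphi=W\varphi\). Every null function changes sign. In the first case this follows from \(\|u\|_q=\|v\|_q\). In the second, testing with \(u\) gives \(\sum Vu\varphi=0\).

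\begin{lemma}\label{lem:small}
Let \(\varphi\) be a null function of \((u,v)\). Suppose that \(\varphi\one_\Omega\ne0\), and that \(\varphi(z)\varphi(z')\leq0\) for all neighbours \(z\in\Omega\), \(z'\notin\Omega\). Then
\[
 (q-1)\max\{\mu_u(\Omega),\mu_v(\Omega)\}^\alpha\geq1.
\]
\end{lemma}

\begin{proof}
Let \(\psi=\varphi\one_\Omega\). On each edge, the squared increment of \(\psi\) is at most the product of the increments of \(\psi\) and \(\varphi\). Hence \(\psi\in D^{1,2}\) and
\[
 S\|\psi\|_q^2\leq Q(\psi)\leq Q(\varphi,\psi)=\sum W\psi^2\leq\|W\one_\Omega\|_{1/\alpha}\|\psi\|_q^2.
\]
Now use \eqref{eq:W}.
\end{proof}

\section{The case of a dominant vertex}\label{sec:vertex}

For \(0<A<1\), define
\[
 \phi_q(A)=\frac{A^{1/(q-2)}(1-A)}{(1-A^{1/\alpha})^{1/q'}}.
\]
This is increasing in \(q\) for fixed \(A\). With \(y=A^{1/\alpha}\) and \(x=1/y-1\), we have \(\phi_q=((1+x)^\alpha-1)x^{-1/q'}\), and
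\[
 \frac{d\log\phi_q}{d\log x}=\frac{\alpha(1-y)}{1-y^\alpha}-\frac1{q'}
\]
is decreasing in \(x\). So every set \(\{\phi_q>\gamma\}\) is an interval.

\begin{proposition}\label{prop:crit}
Let \(q\geq q_0\geq2^*\) and \(0<A_0<1\). Suppose that \(\|u\|_\infty^{q-2}\geq A_0\) for every ground state \(u\), and that
\begin{gather}
 \|g\one_{\Z^N\setminus\{0\}}\|_q\leq\gamma\,(SG(0))^{-1/2},\label{eq:gamma}\\
 \gamma<\min\Bigl\{\phi_{q_0}(A_0),\ 2^{1-2/q_0}-1,\ \max_{0\leq b\leq1}(b-b^{q_0-1})\Bigr\}.\label{eq:crit}
\end{gather}
Then the conclusions of Theorem~\ref{thm:main} hold.
\end{proposition}

\begin{proof}
Translate a ground state \(u\) so that its maximum \(a\) is attained at \(0\). Let \(b=(1-a^q)^{1/q}\) and \(\theta=(SG(0))^{-1}\geq1\). We evaluate \(u=S\,G*u^{q-1}\) at \(0\) and use H\"older's inequality. We also take the \(\ell^q\) norm of the same identity on \(\Z^N\setminus\{0\}\), separating the source at \(0\) and applying \eqref{eq:dual} to the rest. This gives
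\[
 \theta a\leq a^{q-1}+\gamma\theta^{1/2}b^{q-1},\qquad
 b\leq b^{q-1}+\gamma\theta^{-1/2}a^{q-1}.
\]
Since \(\theta\geq1\), the numbers \(A=a^{q-2}\) and \(B=b^{q-2}\) both lie outside the interval \(I=\{\phi_q>\gamma\}\).

We have \(\phi_q(2^{-\alpha})=2^\alpha-1\) and \(\phi_q(1/(q-1))\geq\max_b(b-b^{q-1})\). Both right-hand sides increase with \(q\). By \eqref{eq:crit}, \(I\) therefore contains \(A_0\), \(2^{-\alpha}\) and \(1/(q-1)\). Since \(A\geq A_0\), the point \(A\) lies to the right of \(I\), so \(a^q>1/2\). Then \(B<2^{-\alpha}\), so \(B\) lies to the left of \(I\). We conclude that
\[
 (q-1)\,\mu_u(\Z^N\setminus\{0\})^\alpha=(q-1)B<1.
\]

Let \(u,v\) be ground states with their maxima at \(0\). If they had a null function \(\varphi\), one of the nonempty sets \(\{\varphi>0\}\), \(\{\varphi<0\}\) would miss \(0\), contrary to Lemma~\ref{lem:small}. Thus there is exactly one ground state with its maximum at \(0\), and it is nondegenerate. By uniqueness, it is symmetric.
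\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in cases \textup{(ii)} and \textup{(iii)}]
By \eqref{eq:comp} and \eqref{eq:green}, a ground state satisfies
\begin{equation}\label{eq:A0}
 \|u\|_\infty^{q-2}\geq6\Bigl(\frac NkG(0)-\frac1{S_k}\Bigr)\geq6\Bigl(\frac1{2k}-\frac1{S_k}\Bigr)
 \qquad\text{if }3\leq k\leq N,\ q\geq\frac{2k}{k-2}.
\end{equation}
For \(N\leq5\), we take \(k=N\) and \(q_0=2^*\). The hypotheses of Proposition~\ref{prop:crit} then follow from Lemma~\ref{lem:app}, since \(\|\cdot\|_q\leq\|\cdot\|_{2^*}\) and \(SG(0)\leq1\).

In any dimension, \eqref{eq:sob} and \eqref{eq:green} give \(\|\min\{g,p_N\}\|_q^2\leq p_N/(SG(0))\). So \eqref{eq:gamma} holds with \(\gamma=\sqrt{p_N}\). For \(N\geq6\) and \(q\geq4\), take \(k=q_0=4\) and \(A_0=0.165\). Since \(p_6=0.1047\ldots\), we have \(\gamma<0.324\). The three numbers in \eqref{eq:crit} exceed \(0.339\), \(0.41\) and \(0.38\).
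\end{proof}

The same argument applies to every fixed exponent in high dimensions.

\begin{lemma}\label{lem:fixedq}
For each \(q_1>2\), the conclusions of Theorem~\ref{thm:main} hold for all \(q\geq q_1\) once \(N\) is large enough.
\end{lemma}

\begin{proof}
Fix \(k\geq6\) with \(q_0=2k/(k-2)\leq q_1\). By \eqref{eq:A0} and \eqref{eq:SN}, we can take \(A_0>0\) independent of \(N\), whereas \(\gamma=\sqrt{p_N}\to0\).
\end{proof}

\section{A logarithmic Sobolev inequality on \(\Z\)}\label{sec:one}

Throughout this section, \(s\) is a real unit vector in \(\ell^2(\Z)\), and
\[
 T(s)=\sum_k(s_{k+1}-s_k)^2,\quad H(s)=-\sum_ks_k^2\log s_k^2,\quad M(s)=\max_ks_k^2,\quad t(s)=1-s_0^2.
\]
For \(\beta\geq2\), define
\[
 \sigma_\beta=\inf_sT(s)e^{\beta H(s)},\qquad d_\beta(s)=\frac1\beta\log\frac{T(s)}{\sigma_\beta}+H(s)\geq0.
\]
Thus \(\sigma_2=\sigma\). Testing with \(\delta_0\) gives \(\sigma_\beta\leq2\). Testing with \(s_0^2=0.996\), \(s_{\pm1}=\sqrt{0.002}\), for which \(T=1.82147\ldots\) and \(H=0.02885\ldots\), gives
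\begin{equation}\label{eq:trial}
 \sigma_\beta<1.93\,e^{0.03(\beta-2)}.
\end{equation}

\subsection{The minimizers}

\begin{lemma}\label{lem:stam}
We have \(T\geq2-2\sqrt{1-M^2}\geq M^2\). If \(M(s)\leq0.97\), then \(d_\beta(s)\geq1/200\).
\end{lemma}

\begin{proof}
Let \(\nu_k=s_k^2\). The first claim follows from \(2M\leq\sum|\nu_{k+1}-\nu_k|\leq\sqrt{T(4-T)}\).

If \(M\leq0.97\), then \(H\geq\hb(0.97)>0.13\). By \eqref{eq:trial}, it remains to prove \(Te^{2H}\geq1.95\).

Let \(0.72\leq M\leq0.97\) and \(c=\sqrt{1-M^2}\). Then \(Te^{2H}\geq2(1-c)e^{2\hb(M)}\). The logarithm of the right-hand side is concave in \(M\), since its second derivative is at most \(M^2/c^3-4/c^2<0\). At the two endpoints the right-hand side equals \(2.00\ldots\) and \(1.98\ldots\).

For \(M\leq0.72\), set \(P_r=\sum\nu_k^r\) and \(F_k=\sum_{j\leq k}\nu_j-1/2\). Summation by parts gives \(P_2=\sum F_k(\nu_k-\nu_{k+1})\). By the Cauchy--Schwarz inequality and the identity \(\nu_k(F_k^2+F_{k-1}^2)=\frac23(F_k^3-F_{k-1}^3)+\frac13\nu_k^3\),
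\begin{equation}\label{eq:P2}
 P_2^2\leq2T\sum_k\nu_k(F_k^2+F_{k-1}^2)=\frac T3(1+2P_3).
\end{equation}
If \(M\leq1/2\), then \(P_3\leq1/4\) and \(P_2e^H\geq1\), so \(Te^{2H}\geq2\).

Let finally \(1/2<M\leq0.72\), and set \(w=M^2+(1-M)^2\). Then \(1+2P_3\leq3w\). With \(x=(P_2-M^2)/(1-M)\leq1-M\), Jensen's inequality gives
\[
 P_2e^H\geq\bigl(M^2+(1-M)x\bigr)M^{-M}x^{-(1-M)}\geq we^{\hb(M)},
\]
because the middle expression decreases in \(x\) for \(x<M\). By \eqref{eq:P2}, \(Te^{2H}\geq we^{2\hb(M)}\). In terms of \(y=(2M-1)^2\),
\[
 \log\bigl(we^{2\hb(M)}\bigr)=\log2+\log(1+y)-\sum_{j\geq1}\frac{y^j}{j(2j-1)}
\]
is decreasing. At \(M=0.72\) we have \(we^{2\hb(M)}=1.953\ldots\).
\end{proof}

When \(M>0.97\), Lemma~\ref{lem:stam} gives
\begin{equation}\label{eq:conc}
 T\geq1.51,\qquad H\leq d_\beta+\beta^{-1}\log(2/1.51)\leq d_\beta+0.15.
\end{equation}
In particular, the infimum \(\sigma_\beta\) may be restricted to \(H\leq1\), so it is continuous in \(\beta\). We call \(s\) \emph{centred} if \(s_0=\sqrt{M(s)}\).

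\begin{lemma}\label{lem:onecompact}
Let \(\beta_j\to\beta\in[2,\infty]\), and let \(s^j\) be centred with \(d_{\beta_j}(s^j)\to0\). Then a subsequence converges in \(\ell^2\). The limit is a zero of \(d_\beta\) if \(\beta<\infty\), and is \(\delta_0\) if \(\beta=\infty\).
\end{lemma}

\begin{proof}
Eventually \(M(s^j)>0.97\). If \(\beta=\infty\), then \(H(s^j)\to0\) by \eqref{eq:conc}, so \(s^j\to\delta_0\). Otherwise, let \(\sqrt{1-\tau}\,s\) be a pointwise limit, with \(\|s\|_2=1\) and \(0\leq\tau\leq0.03\). Fatou's lemma gives
\[
 \liminf T(s^j)\geq(1-\tau)T(s),\qquad\liminf H(s^j)\geq(1-\tau)H(s)+\hb(\tau),
\]
since a tail of mass \(\tau\) has entropy at least \(\tau\log(1/\tau)\). By \eqref{eq:conc}, \(H(s)\leq1\). Since \(\hb(\tau)\geq3.5\tau\),
\[
 0\geq d_\beta(s)+\beta^{-1}\log(1-\tau)-\tau+\hb(\tau)\geq d_\beta(s)+\tau.
\]
Hence \(\tau=0\) and \(d_\beta(s)=0\).
\end{proof}

\begin{lemma}\label{lem:shape}
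Every centred zero \(s\) of \(d_\beta\) is positive and even, and
\[
 s_{k+1}\leq s_k/11\quad(k\geq0),\qquad t(s)<0.00391,\qquad1.82\leq T(s)\leq2.
\]
With \(\lambda=\beta T(s)\), \(\ell_k=\log(s_0^2/s_k^2)\) and \(e_0=(s_1+s_{-1})/s_0\), it satisfies
\begin{equation}\label{eq:EL}
 s_{k+1}+s_{k-1}=(e_0+\lambda\ell_k)s_k,\qquad k\in\Z.
\end{equation}
\end{lemma}

\begin{proof}
The vector \(|s|\) is also a zero. If it vanished at a neighbour of its support, raising that entry to \(\varepsilon\) would lower \(T\) by a multiple of \(\varepsilon\) and change \(H\) by \(O(\varepsilon^2\log(1/\varepsilon))\). So \(|s|>0\), and \(T(s)=T(|s|)\) gives \(s>0\). The Euler--Lagrange equation is \eqref{eq:EL}.

We have \(s_0^2>0.97\) and \(\lambda>3\). The function \(x\mapsto(e_0+\lambda\log(s_0^2/x^2))x\) has derivative greater than \(4\) on \((0,\sqrt{0.03}\,]\). Thus \(y_k=s_k-s_{-k}\) satisfies \(|y_{k+1}+y_{k-1}|\geq4|y_k|\) for \(k\neq0\), and \(y=0\).

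Now \(s_k^2\leq0.015\) and \(\ell_k>4\) for \(k\geq1\), so \(s_{k+1}+s_{k-1}\geq12s_k\). The sequence \((s_k)_{k\geq0}\) is convex and tends to zero. Hence it decreases, and \(11s_k\leq s_{k-1}\).

Let \(\varepsilon=s_1/s_0\leq1/11\). Then \(T=2-4\sum_{k\geq0}s_ks_{k+1}\geq2-4.04\varepsilon\), and \eqref{eq:EL} at \(k=1\) gives
\[
 4\varepsilon(2-4.04\varepsilon)\log(1/\varepsilon)\leq1+\varepsilon/11-2\varepsilon^2.
\]
On \([0.044,1/11]\), the left-hand side is increasing and exceeds \(1.001\), while the right-hand side is below \(1.0002\). So \(\varepsilon<0.044\) and \(t\leq2\varepsilon^2\cdot\frac{121}{120}<0.00391\). Lemma~\ref{lem:stam} gives \(T\geq1.82\), and \(T\leq\sigma_\beta\leq2\).
\end{proof}

\subsection{Stability}

The size of the constant \(5/2\) below is what makes the proof of Theorem~\ref{thm:main} work.

\begin{proposition}\label{prop:one}
For each \(\beta\geq2\), \(d_\beta\) has a unique centred zero \(s^\beta\). Set \(\nu^\beta=(s^\beta)^2\) and \(\rho(s)=(1-\langle s,s^\beta\rangle^2)^{1/2}\). There are absolute constants \(c_0,\eta>0\) such that, for every even \(s\),
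\begin{enumerate}[label=\textup{(\roman*)}]
\item \(d_\beta(s)\geq c_0\rho(s)^2\);
\item \(d_\beta(s)+\KL(s^2|\nu)\geq\frac52\rho(s)^2\) for every probability measure \(\nu\) with \(\|\nu-\nu^\beta\|_1\leq\eta\).
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:onecompact}, there is a centred zero \(s^*\). We use it to define \(\lambda,\ell_k,e_0,\rho\), and we write \(T^*=T(s^*)\), \(t^*=t(s^*)\), \(\nu^*=(s^*)^2\). Since \(\rho\) and \(\sqrt t\) are operator norm distances between rank one projections,
\begin{equation}\label{eq:tri}
 \bigl|\rho(s)-\sqrt{t(s)}\bigr|\leq\sqrt{t^*}.
\end{equation}
Let \((Jy)_k=y_{k+1}+y_{k-1}\), so that \(T(s)=2-\langle s,Js\rangle\), and set
\[
 \mathcal B(y)=\sum_k\ell_ky_k^2+\lambda^{-1}\bigl(e_0\|y\|_2^2-\langle y,Jy\rangle\bigr).
\]
By \eqref{eq:EL}, \(s^*\) lies in the kernel of \(\mathcal B\). Since \(\lambda\geq3.64\) and \(\log498>6.21\),
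\begin{equation}\label{eq:B}
 \mathcal B(y)\geq\sum_k\ell_ky_k^2-0.55\|y\|_2^2,\qquad\ell_k\geq6.21\quad(k\ne0).
\end{equation}
Using \(H(s)+\KL(s^2|\nu^*)=\sum\ell_ks_k^2-\log\nu_0^*\) and \(d_\beta(s^*)=0\), we obtain
\begin{equation}\label{eq:id}
 d_\beta(s)+\KL(s^2|\nu^*)=\mathcal B(s)-\beta^{-1}(\zeta-1-\log\zeta),\qquad\zeta=T(s)/T^*.
\end{equation}
In Steps 1 and 2 we may assume, by truncation, that \(s\) has finite support.

\emph{Step 1. If \(s\) is even, \(s_0>0\) and \(t(s)\leq0.004\), then}
\begin{equation}\label{eq:local}
 d_\beta(s)\geq2.8\|s-s^*\|_2^2\geq2.8\rho(s)^2.
\end{equation}
Let \(y=s-s^*\), so that \(\mathcal B(s)=\mathcal B(y)\). For \(c>0\), Taylor's formula at \(x=c\) gives
\[
 x^2\log(x^2/c^2)-x^2+c^2\leq\bigl(2+\log\max\{1,x^2/c^2\}\bigr)(x-c)^2,\qquad x\in\mathbb R.
\]
We apply this with \(x=s_k\), \(c=s_k^*\). For \(k\ne0\), both \(s_k^2\) and \(\nu^*_k\) are at most \(0.002\). Hence
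\[
 \sum_k\ell_ky_k^2-\KL(s^2|\nu^*)\geq4.21\sum_{k\ne0}y_k^2-2.01y_0^2\geq4.17\|y\|_2^2,
\]
where we used \(|y_0|=|t-t^*|/(s_0+s_0^*)\leq(0.004/0.996)^{1/2}\|y\|_2\). Next,
\[
 |T(s)-T^*|=|\langle y,J(s+s^*)\rangle|\leq(2\sqrt2+4\sqrt{0.004})\|y\|_2\leq3.09\|y\|_2.
\]
Both \(T(s)\) and \(T^*\) are at least \(1.82\), and \(\zeta-1-\log\zeta\leq(\zeta-1)^2/(2\min\{1,\zeta\})\). So the last term in \eqref{eq:id} is at most \(0.73\|y\|_2^2\) in absolute value. Since \(4.17-0.55-0.73>2.8\), \eqref{eq:local} follows.

\emph{Step 2. For every \(s\),}
\begin{equation}\label{eq:far}
 d_\beta(s)+\KL(s^2|\nu^*)\geq2.75\rho(s)^2.
\end{equation}
Suppose that \(t(s)\leq0.3\). The component \(y\) of \(s\) orthogonal to \(s^*\) has norm \(\rho\), and \(y_0^2\leq t^*\rho^2\). By \eqref{eq:B}, \(\mathcal B(s)=\mathcal B(y)\geq5.6\rho^2\). The difference of the projections onto \(s\) and \(s^*\) has trace norm \(2\rho\), so \(|T(s)-T^*|\leq4\rho\) and \(|\zeta-1|\leq2.2\rho\). Lemma~\ref{lem:stam} gives \(\zeta\geq0.285\). The quotient \((\zeta-1-\log\zeta)/(\zeta-1)^2\) is decreasing, and is less than \(1.06\) at \(0.285\). So the right-hand side of \eqref{eq:id} is at least \((5.6-0.53\cdot2.2^2)\rho^2\geq3\rho^2\).

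If \(t=t(s)\geq0.3\), then \(\rho^2\leq1.25t\) by \eqref{eq:tri}. Also
\[
 \KL(s^2|\nu^*)\geq t\log(1/t^*)-\hb(t)\geq(5.52-2.04)t.
\]
Since \(d_\beta\geq0\), \eqref{eq:far} holds in this case too.

\emph{Step 3. Conclusion.}
Lemma~\ref{lem:shape} and \eqref{eq:local} give uniqueness. By Lemma~\ref{lem:onecompact}, \(\beta\mapsto s^\beta\in\ell^2\) is continuous on \([2,\infty]\), with \(s^\infty=\delta_0\).

Suppose that (i) fails along a sequence \((\beta_j,s^j)\) with constants tending to zero. We may assume that \(s_0^j\geq0\) and \(\beta_j\to\beta\in[2,\infty]\). For large \(j\), \(s^j\) is centred, because it is even and \(M(s^j)>0.97\). By Lemma~\ref{lem:onecompact}, \(t(s^j)<0.004\) along a subsequence. This contradicts \eqref{eq:local}.

Suppose that (ii) fails along \((\beta_j,s^j,\nu^j)\) with \(\|\nu^j-\nu^{\beta_j}\|_1\to0\). We may assume that \(\beta_j\to\beta\), so that \(\nu^j\to\nu^\beta\). For every \(K\subset\Z\),
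\[
 \sum_{k\in K}(s_k^j)^2\cdot\log\frac1{\nu^j(K)}\leq\KL\bigl((s^j)^2|\nu^j\bigr)+\log2\leq\frac52+\log2.
\]
Hence a subsequence of \(s^j\) converges in \(\ell^2\) to some \(s\), and \(s=\pm\delta_0\) if \(\beta=\infty\). If \(\beta<\infty\), lower semicontinuity gives \(d_\beta(s)+\KL(s^2|\nu^\beta)\leq\frac52\rho(s)^2\), so \(s=\pm s^\beta\) by \eqref{eq:far}. In both cases \(t(s^j)<0.004\) eventually, which again contradicts \eqref{eq:local}.
\end{proof}

\section{The case of high dimension}\label{sec:high}

In this section \(\alpha\leq1/2\), \(\beta=N\alpha\geq2\), \(d=d_\beta\) and \(\Psi=(s^\beta)^{\otimes N}\). We have \(Q(\Psi)=NT(s^\beta)\), and Jensen's inequality gives \(\|\Psi\|_q^2\geq e^{-\beta H(s^\beta)}\). Hence
\begin{equation}\label{eq:upper}
 S\leq N\sigma_\beta.
\end{equation}

\subsection{The entropy inequality}

For \(f\in D^{1,2}\) with \(\|f\|_q=1\), set
\[
 \Lambda(f)=\frac1\alpha\log\frac{Q(f)}{N\sigma_\beta},\qquad F=\sgn(f)|f|^{q/2}.
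\]
Let \(X=(X_1,\ldots,X_N)\) have the law \(|f|^q=F^2\). Restrict \(F\) to the line through \(X\) in direction \(i\), and write the restriction as \(\sqrt{m_i}\,s_i\), with \(s_i\) a unit vector in \(\ell^2(\Z)\). Thus \(s_i^2\) is the law of \(X_i\) given all the other coordinates. Let \(\nu_i\) be the law of \(X_i\) given \(X_{<i}=(X_1,\ldots,X_{i-1})\).

\begin{proposition}\label{prop:entropy}
If \(f\) has finite support, then
\begin{equation}\label{eq:entropy}
 \Lambda(f)\geq\Bigl(1-\frac1N\Bigr)\sum_{i=1}^N\E\bigl[d(s_i)+\KL(s_i^2|\nu_i)\bigr]-\frac1N\sum_{i=1}^N\E\,r(s_i),
\end{equation}
where \(r(s)\leq4\) for every \(s\). If \(\alpha\) is smaller than an absolute constant, then \(r(s)\leq2/5\) for every even \(s\) with \(t(s)\leq0.004\).
\end{proposition}

\begin{proof}
Write \(\widetilde s=\sgn(s)|s|^{1-\alpha}\), and extend the definition of \(T\) to such sequences. On a line we have \(f=m_i^{1/q}\widetilde s_i\). Therefore
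\[
 \|D_if\|_2^2=\E\bigl[m_i^{-\alpha}T(\widetilde s_i)\bigr].
\]
If \(H(X)\) is the Shannon entropy of \(X\), then \(\E\log(1/m_i)=H(X)-\E H(s_i)\). The arithmetic--geometric mean inequality and Jensen's inequality give
\[
 \frac1\alpha\log\frac{Q(f)}N\geq H(X)+\sum_i\E\Bigl[\frac1\beta\log T(\widetilde s_i)-\frac1NH(s_i)\Bigr].
\]
By the chain rule,
\[
 H(X)=\sum_i\E\log\frac1{\nu_i(X_i)}=\sum_i\E\bigl[H(s_i)+\KL(s_i^2|\nu_i)\bigr].
\]
This proves \eqref{eq:entropy} with
\[
 r(s)=\frac1\beta\log\frac{\sigma_\beta}{T(s)}+\frac1\alpha\log\frac{T(s)}{T(\widetilde s)}.
\]

The map \(x\mapsto\sgn(x)|x|^{1-\alpha}\) has derivative \((1-\alpha)|x|^{-\alpha}\), so \(T(\widetilde s)\geq(1-\alpha)^2M^{-\alpha}T(s)\). Since \(T(s)\geq M^2\),
\[
 r(s)\leq\frac12\log\frac2{M^2}+\log M+\frac2\alpha\log\frac1{1-\alpha}<4.
\]

Now let \(s\) be even with \(t(s)\leq0.004\) and, say, \(s_0>0\). The first term of \(r(s)\) is at most \(\frac12\log(2/1.82)<0.05\). For \(k\ne0\) we have \(|s_k|\leq\sqrt{0.002}\), and on this range the derivative above is at least \(1\). So the increments on edges not containing \(0\) do not decrease. For small \(\alpha\),
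\[
 \widetilde s_0-\widetilde s_1\geq s_0-s_1-\alpha|s_1|^{1-\alpha}\log\frac1{|s_1|}\geq s_0-s_1-0.14\alpha\geq(1-0.15\alpha)(s_0-s_1).
\]
Thus \(T(\widetilde s)\geq(1-0.15\alpha)^2T(s)\), and the second term of \(r(s)\) is at most \(0.31\).
\end{proof}

In the rest of this section we consider sequences of pairs \((N,q)\) with
\begin{equation}\label{eq:seq}
 N\to\infty,\qquad\alpha\to0,\qquad N\alpha\geq2,
\end{equation}
and \(o(1)\) refers to this limit.

\subsection{Symmetry}

\begin{proposition}\label{prop:sym}
For all sufficiently late terms of \eqref{eq:seq}, every ground state has a symmetric translate, and every null function of two symmetric ground states is symmetric.
\end{proposition}

\begin{proof}
Let \(u\) be a ground state, and take expectations with respect to \(\mu_u\).

\emph{Step 1. The potential \(V\) is large and nearly constant.}
By \eqref{eq:upper}, \(\Lambda(u)\leq0\). For finitely supported \(f\) close to \(u\), \eqref{eq:entropy} gives \(\sum_i\E d(s_i)\leq5\). By Lemma~\ref{lem:stam}, \(\sum_i\PP(M(s_i)\leq0.97)\leq1000\). Then \eqref{eq:conc} gives
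\[
 Q(F)=\sum_i\E T(s_i)\geq1.51(N-1000).
\]
Letting \(f\to u\), we obtain the same bound for \(Q(u^{q/2})\). We use the Stroock--Varopoulos inequality
\begin{equation}\label{eq:SV}
 (a-b)(a^{q-1}-b^{q-1})\geq(1-\alpha^2)(a^{q/2}-b^{q/2})^2,\qquad a,b\geq0,
\end{equation}
which is the Cauchy--Schwarz inequality for \(\int_b^ax^{q/2-1}dx\). It gives \(\E V=Q(u,u^{q-1})\geq1.5N\) for late terms.

For \(w=V-\E V\), we have
\[
 Q(uw)=\sum Vu^2w^2+\sum_{\text{edges }\{z,z'\}}u(z)u(z')\bigl(V(z)-V(z')\bigr)^2.
\]
Here \(|V(z)-V(z')|\leq2N(q-2)|\log u(z)-\log u(z')|\), and \(ab(\log a-\log b)^2\leq(a-b)^2\). So the last sum is at most \(4N^2(q-2)^2S\). By \eqref{eq:second} with \(\varphi=uw\), we get \(\E w^2\leq4N^2(q-2)=o(N^2)\). Hence, uniformly in \(\Omega\subset\Z^N\),
\begin{equation}\label{eq:EV}
 \E[V\one_\Omega]\geq\bigl(1.5\mu_u(\Omega)-o(1)\bigr)N.
\end{equation}

\emph{Step 2. No coordinate hyperplane splits the mass.}
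Let \(\Omega=\{z_i>k\}\) or \(\{z_i<k\}\), \(p=\mu_u(\Omega)\), and \(\psi=u^{q/2}\one_\Omega\). We test \eqref{eq:LE} with \(u^{q-1}\one_\Omega\). On the edges inside \(\Omega\) we use \eqref{eq:SV}. An edge from \(z\in\Omega\) to \(z'\notin\Omega\) contributes \(u(z)^q-u(z)^{q-1}u(z')\). These edges are disjoint, so H\"older's inequality gives
\[
 \E[V\one_\Omega]\geq(1-\alpha^2)Q(\psi)-p^{1/q'}.
\]
On the other hand, \(\E[V\one_\Omega]=\sum V\psi^2\leq Sp^\alpha\|\psi\|_q^2\leq p^\alpha Q(\psi)\). Therefore
\[
 \bigl((1-\alpha^2)p^{-\alpha}-1\bigr)\E[V\one_\Omega]\leq\sqrt p.
\]
If \(1/20\leq p\leq1/2\), then \eqref{eq:EV} and \(N\alpha\geq2\) give \(3\sqrt p\log(1/p)\leq1+o(1)\). This is impossible, since the left-hand side exceeds \(1.4\) on that interval. The complement of \(\Omega\) is a half-space of the same form, so \(p\notin[1/20,19/20]\). Choose for each \(i\) the least \(k\) with \(\mu_u(z_i>k)<1/20\), and translate it to \(0\). Then
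\[
 \mu_u(z_i>0)<1/20,\qquad\mu_u(z_i<0)<1/20\qquad(1\leq i\leq N).
\]

\emph{Step 3. Reflections.}
Let \(\pi\) be the sign change of \(z_i\), with \(\Omega=\{z_i>0\}\), or the transposition of \(z_i\) and \(z_j\), with \(\Omega=\{z_i>z_j\}\). Both \(\Omega\) and \(\pi\Omega\) have measure less than \(1/10\), and every edge leaving \(\Omega\) ends at a fixed point of \(\pi\). We have
\begin{equation}\label{eq:two}
 \frac1\alpha\log(q-1)=\frac1\alpha\log\frac{1+\alpha}{1-\alpha}\to2<\log10.
\end{equation}
By Lemma~\ref{lem:small}, neither \((u,u\circ\pi)\) nor \((u,u)\) has a null function that is odd under \(\pi\). The first statement gives \(u\circ\pi=u\). If \(\varphi\) is a null function of \((u,u)\), the second gives \(\varphi-\varphi\circ\pi=0\). A difference of symmetric ground states is symmetric as well.
\end{proof}

\subsection{A gap for symmetric functions}

Let \(\eta\) be as in Proposition~\ref{prop:one}. By Lemma~\ref{lem:shape}, there is an absolute integer \(R\) with \(\nu^\beta(\{|k|>R\})\leq\eta/8\) for all \(\beta\). Set \(|\nu|_R=\sum_{|k|\leq R}|\nu(k)|\). For a probability measure \(\nu\) on \(\Z\),
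\begin{equation}\label{eq:R}
 \|\nu-\nu^\beta\|_1\leq2|\nu-\nu^\beta|_R+\eta/4.
\end{equation}
Let \(L(z)=N^{-1}\sum_i\delta_{z_i}\) be the empirical measure of the coordinates of \(z\).

\begin{proposition}\label{prop:gap}
Along \eqref{eq:seq}, let \(f\) be symmetric and finitely supported, with \(\|f\|_q=1\) and \(\Lambda(f)\leq3\). Then
\begin{equation}\label{eq:LLN}
 \|\nu_1-\nu^\beta\|_1\to0,\qquad\E|L(X)-\nu^\beta|_R\to0.
\end{equation}
If in addition \(\langle F,\Psi\rangle\to0\), then \(\liminf\Lambda(f)\geq21/10\).
\end{proposition}

\begin{proof}
The vector \(X\) is exchangeable, each \(s_i\) is even, and the law of \((L(X),s_i)\) does not depend on \(i\). By \eqref{eq:entropy} and Proposition~\ref{prop:one}(i),
\begin{equation}\label{eq:rho}
 \E\rho(s_i)^2\leq C/N.
\end{equation}
By \eqref{eq:tri} and \(t(s^\beta)<0.00391\), it follows that \(\PP(t(s_i)>0.004)\to0\). So Proposition~\ref{prop:entropy} gives
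\begin{equation}\label{eq:main}
 \Lambda(f)\geq\Bigl(1-\frac1N\Bigr)\sum_i\E\bigl[d(s_i)+\KL(s_i^2|\nu_i)\bigr]-\frac25-o(1).
\end{equation}

\emph{Step 1. The measures \(\nu_i\) are close to \(L(X)\).}
Let \(1<i\leq N\) and \(n_i=\min\{i-1,N-i+1\}\). Let \(L'\) and \(L''\) be the empirical measures of \((X_j)_{j<i}\) and \((X_j)_{j\geq i}\). Given \(L(X)\), each of these two vectors is a sample without replacement. Such samples satisfy the convex moment bounds of independent samples \cite[Theorem~4]{Hoeffding}, so
\[
 \E|L'-L(X)|_R^4+\E|L''-L(X)|_R^4\leq C/n_i^2.
\]
By exchangeability, \(\nu_i-L'=\E[L''-L'\,|\,X_{<i}]\). Jensen's inequality therefore gives
\begin{equation}\label{eq:four}
 \E|\nu_i-L(X)|_R^4\leq C/n_i^2.
\end{equation}
Moreover, \(\nu_i=\E[s_i^2|X_{<i}]\) and \(\|s^2-\nu^\beta\|_1\leq2\rho(s)\). By \eqref{eq:rho}, \(\E\|\nu_i-\nu^\beta\|_1\leq CN^{-1/2}\) for every \(i\). Taking \(i=1\), and then \(i=\lfloor N/2\rfloor\) in \eqref{eq:four}, we obtain \eqref{eq:LLN}.

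\emph{Step 2. Localization.}
Set
\[
 \chi(z)=\min\bigl\{1,\bigl(2-16|L(z)-\nu^\beta|_R/\eta\bigr)_+\bigr\},\qquad
 \Theta=N\,\E\bigl[\chi(X)^2\rho(s_1)^2\bigr].
\]
If \(\chi(X)>0\) and \(|\nu_i-L(X)|_R\leq\eta/4\), then \(\|\nu_i-\nu^\beta\|_1\leq\eta\) by \eqref{eq:R}. So Proposition~\ref{prop:one}(ii) and \eqref{eq:four} give
\[
 \E\bigl[d(s_i)+\KL(s_i^2|\nu_i)\bigr]\geq\frac{5\Theta}{2N}-\frac C{n_i^2}.
\]
We sum over the indices with \(n_i\geq\sqrt N\), and discard the other terms of \eqref{eq:main}, which are nonnegative. This yields
\begin{equation}\label{eq:Theta}
 \Lambda(f)\geq\Bigl(\frac52-o(1)\Bigr)\Theta-\frac25-o(1).
\end{equation}

\emph{Step 3. Orthogonality forces \(\Theta\geq1-o(1)\).}
Let \(P_i\) be the orthogonal projection onto \(s^\beta\) in the \(i\)-th factor of \(\ell^2(\Z^N)\). These projections commute, and their product is the projection onto \(\Psi\). Hence \(1-\prod_iP_i\leq\sum_i(1-P_i)\), which is the Efron--Stein inequality \cite{ES}. By \eqref{eq:LLN}, \(\|\chi F-F\|_2\to0\). If \(\langle F,\Psi\rangle\to0\), symmetry gives
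\[
 1-o(1)=\|\chi F\|_2^2-\langle\chi F,\Psi\rangle^2\leq N\|(1-P_1)(\chi F)\|_2^2.
\]
The function \(\chi'(z)=\chi(0,z_2,\ldots,z_N)\) commutes with \(P_1\), and \(|\chi-\chi'|\leq C/N\). Thus
\[
 \|(1-P_1)(\chi F)\|_2\leq\bigl(\E[\chi'(X)^2\rho(s_1)^2]\bigr)^{1/2}+\frac CN\leq\Bigl(\frac\Theta N\Bigr)^{1/2}+\frac{2C}N.
\]
So \(\Theta\geq1-o(1)\), and \eqref{eq:Theta} gives the claim.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:high}}

\begin{proof}[Proof of Theorem~\ref{thm:main} in case \textup{(i)}]
Suppose that the conclusion fails for a sequence of pairs \((N,q)\) with \(N\to\infty\). By Lemma~\ref{lem:fixedq}, \(q\to2\), so \eqref{eq:seq} holds. By Proposition~\ref{prop:sym}, for late terms there are symmetric ground states \(u,v\) with a symmetric null function \(\varphi=\varphi_+-\varphi_-\). Both parts \(\varphi_\pm\) are nonzero.

The quadratic form \(\mathcal L(\psi)=Q(\psi)-\sum W\psi^2\) has \(\varphi\) in its kernel. Hence \(\mathcal L(\varphi_+)=Q(\varphi_+,\varphi_-)\leq0\), and
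\[
 \mathcal L(a\varphi_+-b\varphi_-)=(a-b)^2\mathcal L(\varphi_+)\leq0\qquad(a,b\in\mathbb R).
\]
Since \(\Psi>0\), we can choose \(a,b>0\) so that \(f=a\varphi_+-b\varphi_-\) satisfies \(\|f\|_q=1\) and \(\langle F,\Psi\rangle=0\). By \eqref{eq:W} and \eqref{eq:upper},
\[
 Q(f)\leq\sum Wf^2\leq(q-1)S\leq(q-1)N\sigma_\beta.
\]
So \(\Lambda(f)\leq2+o(1)\) by \eqref{eq:two}. We approximate \(f\) in \(D^{1,2}\) by finitely supported functions, average them over the symmetry group, and normalize. This gives symmetric finitely supported functions with \(\Lambda\leq2+o(1)\) and \(\langle F,\Psi\rangle\to0\), contrary to Proposition~\ref{prop:gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
For \(q=2^*\) we have \(\beta=2\). The assertions about \(\sigma\) and \(s\) follow from \eqref{eq:trial}, Lemma~\ref{lem:shape} and Proposition~\ref{prop:one}. The bounds on \(\overline S_N\) follow from \eqref{eq:upper} and from \(\Lambda\geq-4\) in \eqref{eq:entropy}.

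By approximation, \eqref{eq:LLN} holds for \(f=U\). This gives the convergence of the marginals. Since \(L(0)=\delta_0\) and \(s_0^2<1\), it also gives \(U(0)^{2^*}\to0\). Every other vertex has an orbit of at least \(2N\) points, so \(U(z)^{2^*}\leq1/(2N)\) for \(z\ne0\).
\end{proof}

\section{Stability and the Hardy--Sobolev--Maz'ya inequality}\label{sec:stab}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
We follow the scheme of \cite{BE}. Let \(V=SU^{q-2}\), and note that \(Q(U,\varphi)=S\langle U^{q-1},\varphi\rangle\). Since \(V\in\ell^{1/\alpha}\), the functional \(\sum V\varphi^2\) is weakly continuous on \(D^{1,2}\). So
\[
 \theta=\sup\Bigl\{(q-1)\sum V\varphi^2:Q(\varphi)=1,\ Q(U,\varphi)=0\Bigr\}
\]
is attained, and \(\theta\leq1\) by \eqref{eq:second}. If \(\theta=1\), a maximizer solves \(\Dd\varphi=(q-1)V\varphi+\lambda U^{q-1}\). Testing with \(U\) gives \(\lambda=0\), contrary to nondegeneracy. Hence \(\theta<1\). By Taylor's formula, if \(Q(U,\varphi)=0\) and \(Q(\varphi)\) is small, then
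\begin{equation}\label{eq:localstab}
 Q(U+\varphi)-S\|U+\varphi\|_q^2\geq\frac{1-\theta}2Q(\varphi).
\end{equation}

If the theorem fails, there are \(u_j\) with \(\|u_j\|_q=1\) and \(Q(u_j)-S<j^{-1}\inf_{v\in\mathcal M}Q(u_j-v)\). Since \(0\in\mathcal M\), this is a minimizing sequence. By Lemma~\ref{lem:compact} and Theorem~\ref{thm:main}, we may assume that \(u_j\to U\). Write \(u_j=\lambda_j(U+\varphi_j)\) with \(Q(U,\varphi_j)=0\), so that \(\varphi_j\to0\). Then \eqref{eq:localstab} gives \(Q(u_j)-S\geq\frac{1-\theta}2Q(u_j-\lambda_jU)\), a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:HSM}]
By \cite[Theorem~1.2]{JS}, \(\overline\kappa_{m,n}=\overline S_N=S\). Since \(\mathcal Q_{m,n}(|u|)\leq\mathcal Q_{m,n}(u)\), we may assume that \(u_j\geq0\). If \(m=2\), then \(C_H(n,2)=0\), and Theorem~\ref{thm:stab} gives \(z_j\) with \(\|u_j-U(\cdot-z_j)\|_{2^*}\to0\).

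Let \((m,n)=(1,2)\). On each of the two half-spaces, the Green function of \(\mathcal Q_{1,2}\) is positive and bounded above by \(G\) \cite[Proposition~4.6]{JS}. With \(f_j=u_j^5\), the Cauchy--Schwarz inequality therefore gives
\[
 1=\langle f_j,u_j\rangle^2\leq\mathcal Q_{1,2}(u_j)\langle f_j,G*f_j\rangle.
\]
Set \(v_j=S\,G*f_j>0\). Then \(\|v_j\|_6\leq1\) by \eqref{eq:dual}, so \(\langle f_j,v_j\rangle\to1\), \(\|v_j\|_6\to1\) and \(Q(v_j)=S\langle f_j,v_j\rangle\to S\). Theorem~\ref{thm:stab} gives \(z_j\) with \(\|v_j-U(\cdot-z_j)\|_6\to0\). Since \(\langle f_j,u_j+v_j\rangle\to2\), the uniform convexity of \(\ell^6\) gives \(\|u_j-v_j\|_6\to0\).

In both cases \(u_j=0\) on \(\Sigma\), while \(U>0\). Hence \(d_\Sigma(z_j)\) has no bounded subsequence.
\end{proof}

\appendix

\section{Estimates for the Green function when \(N=3,4,5\)}\label{sec:app}

The values of \(p_N\) below are the classical P\'olya constants, see \cite[Section~5.9]{Finch}. The next two columns follow from the formulas for \(G(0)\) and \(S_N\). The numbers \(\tau\) and \(y_0\) are used in the proof.

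\begin{center}
\begin{tabular}{ccccccccc}
\toprule
\(N\)&\(p_N\)&\(G(0)\geq\)&\(1/S_N\leq\)&\(\tau\)&\(y_0\)&\(\gamma\)&\(A_0\)&\(\Gamma\)\\
\midrule
3&\(0.340537\ldots\)&0.25273&0.18256&0.232&0.426&0.5&0.42&0.53\\
4&\(0.19320\ldots\)&0.15493&0.09747&0.085&0.253&0.36&0.34&0.38\\
5&\(0.135178\ldots\)&0.11563&0.06752&0.0417&0.1813&0.2881&0.2886&0.2892\\
\bottomrule
\end{tabular}
\end{center}

\begin{lemma}\label{lem:app}
Let \(N\in\{3,4,5\}\) and \(q_0=2^*\). With the values in the table,
\[
 A_0\leq6\bigl(G(0)-1/S_N\bigr),\qquad\|g\one_{\Z^N\setminus\{0\}}\|_{2^*}\leq\gamma,
\]
and the minimum in \eqref{eq:crit} is at least \(\Gamma>\gamma\).
\end{lemma}

\begin{proof}
The first and last assertions follow by substitution. For \(N=5\), the three numbers in \eqref{eq:crit} are \(0.28923\ldots\), \(0.319\ldots\) and \(0.302\ldots\).

Write \(p=p_N\). The maximum principle, applied to the difference of \(g\) and its reflection in the hyperplane \(z_1-z_2=1\), gives \(g(2e_1)\leq g(e_1+e_2)\). The strong Markov property gives \(g(2e_1)\geq p^2\). Since \(g\) is harmonic at \(e_1\),
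\[
 2Np=1+g(2e_1)+(2N-2)g(e_1+e_2).
\]
By the maximum principle, at every vertex other than \(0\) and its neighbours,
\[
 g\leq g(e_1+e_2)\leq\frac{2Np-1-p^2}{2N-2}\leq\tau<p.
\]
Let \(y=\|\min\{g,\tau\}\|_{2^*}\). By \eqref{eq:comp} and \eqref{eq:green},
\[
 y^2\leq\frac\tau{G(0)}\Bigl(\frac1{S_N}+\frac16\Bigl(\frac\tau y\Bigr)^{2^*-2}\Bigr).
\]
The right-hand side decreases in \(y\). At \(y=y_0\) it is less than \(0.1811\), \(0.0639\) and \(0.03283\) for \(N=3,4,5\), hence less than \(y_0^2\). So \(y<y_0\). Finally,
\[
 \|g\one_{\Z^N\setminus\{0\}}\|_{2^*}^{2^*}=y^{2^*}+2Np^{2^*}-(2N+1)\tau^{2^*}.
\]
This is less than \(0.0154\), \(0.0153\) and \(0.01578\), respectively, whereas \(\gamma^{2^*}\) exceeds \(0.0156\), \(0.0167\) and \(0.01579\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aubin} T. Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. 11 (1976), 573--598.

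\bibitem{BP} W. Beckner and M. Pearson, \emph{On sharp Sobolev embedding and the logarithmic Sobolev inequality}, Bull. London Math. Soc. 30 (1998), 80--84.

\bibitem{BN} H. Berestycki and L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{BE} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.

\bibitem{ES} B. Efron and C. Stein, \emph{The jackknife estimate of variance}, Ann. Statist. 9 (1981), 586--596.

\bibitem{Finch} S. R. Finch, \emph{Mathematical Constants}, Cambridge University Press, 2003.

\bibitem{GN} N. Garay and J. Novoa, \emph{Failure of the subcritical Liouville property for the Lane--Emden equation on \(\Z^d\)}, arXiv:2612.03397.

\bibitem{HHH} H. Hajaiej, F. Han and B. Hua, \emph{Discrete Schwarz rearrangement on lattice graphs}, 2026.

\bibitem{Han} T. S. Han, \emph{Nonnegative entropy measures of multivariate symmetric correlations}, Inform. and Control 36 (1978), 133--156.

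\bibitem{HJ} Z. He and C. Ji, \emph{Singular limit of lattice graphs and its application to critical Lane--Emden equations on lattice graphs}, arXiv:2606.03150.

\bibitem{Hoeffding} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. 58 (1963), 13--30.

\bibitem{HL} B. Hua and R. Li, \emph{The existence of extremal functions for discrete Sobolev inequalities on lattice graphs}, J. Differential Equations 305 (2021), 224--241.

\bibitem{JS} C. Ji and K. Sheng, \emph{Hardy--Sobolev--Maz'ya inequalities on the lattice graph \(\Z^N\)}, arXiv:2611.25706.

\bibitem{JS2} C. Ji and K. Sheng, \emph{Sharp Born--Infeld Sobolev inequality and extremal functions on the lattice graph \(\Z^N\)}, arXiv:2609.18142.

\bibitem{Lin} C.-S. Lin, \emph{Uniqueness of least energy solutions to a semilinear elliptic equation in \(\mathbb R^2\)}, Manuscripta Math. 84 (1994), 13--19.

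\bibitem{LW} L. H. Loomis and H. Whitney, \emph{An inequality related to the isoperimetric inequality}, Bull. Amer. Math. Soc. 55 (1949), 961--962.

\bibitem{MA} R. S. MacKay and S. Aubry, \emph{Proof of existence of breathers for time-reversible or Hamiltonian networks of weakly coupled oscillators}, Nonlinearity 7 (1994), 1623--1643.

\bibitem{SY} Y. Shi and C. Yu, \emph{Sharp Gagliardo--Nirenberg inequality and logarithmic Sobolev inequality on integer lattices}, arXiv:2511.00393.

\bibitem{Stam} A. J. Stam, \emph{Some inequalities satisfied by the quantities of information of Fisher and Shannon}, Inform. and Control 2 (1959), 101--112.

\bibitem{SRK} A. G. Stefanov, R. M. Ross and P. G. Kevrekidis, \emph{Ground states in spatially discrete nonlinear Schr\"odinger lattices}, arXiv:2111.00118.

\bibitem{Talenti} G. Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. 110 (1976), 353--372.

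\bibitem{Weinstein} M. I. Weinstein, \emph{Excitation thresholds for nonlinear localized modes on lattices}, Nonlinearity 12 (1999), 673--691.

\end{thebibliography}

\end{document}
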